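\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}

\title{Unknotting of deform-spun $2$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a deform-spun $2$-knot with infinite cyclic group is smoothly unknotted, provided that the deformation does not act with even order on a hyperbolic pattern of winding number zero. This covers every deformation of a hyperbolic or fibered knot, and a finite index subgroup of the deformations of an arbitrary knot. Without the proviso, we show that the $2$-knot bounds a punctured connected sum of quaternion spaces. In particular, Miyazawa's invariant is trivial on every topologically unknotted deform-spun $2$-knot.
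\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a smoothly embedded $2$-sphere in $S^4$. By Freedman and Quinn \cite{FQ}, $K$ is topologically unknotted exactly when its group $\pi_1(S^4-K)$ is $\Z$. The \emph{smooth unknotting conjecture} is the assertion that such a $K$ bounds a smooth $3$-ball. As with the Gluck twist problem \cite{Gluck}, the positive results concern particular families of $2$-knots.

The conjecture holds for $2$-knots with four critical points \cite{Scharlemann}. It holds for fibered $2$-knots, by the Poincar\'e conjecture \cite{MT}. Hence it holds for the $m$-twist spun knots \cite{Zeeman} and the $m$-twist roll spun knots \cite{Litherland} with $m\neq0$. Teragaito \cite{Teragaito} studied which of the latter are unknotted. For projective planes the corresponding statement is false: Miyazawa \cite{Miyazawa} showed that the sum of a standard projective plane with the roll spin of the pretzel knot $P(-2,3,7)$ is unknotted topologically but not smoothly.

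All of these spun knots come from the following construction of Litherland \cite{Litherland}, which is the subject of this paper.

\begin{definition}\label{def:spun}
Let $J\subset S^3$ be a knot, and let $A\subset B^3$ be the corresponding knotted arc. A \emph{deformation} of $J$ is a diffeomorphism $f$ of $B^3$ which is the identity on $\partial B^3$ and on a tubular neighborhood $\nu(A)$. We regard $f$ as a diffeomorphism of the exterior $E(J)=\overline{B^3-\nu(A)}$. The \emph{deform-spun $2$-knot} $K(J,f)$ is given by
$$(S^4,K(J,f))=\big((B^3,A)\times_f S^1\big)\cup\big((S^2,\partial A)\times D^2\big),$$
where $\times_f S^1$ denotes the mapping torus.
\end{definition}

Twisting and rolling are Dehn twists along a torus parallel to $\partial E(J)$. A satellite knot has many more deformations, since each companion can be twisted, rolled, rotated or exchanged with another one \cite{BudneySpaces}. The resulting $2$-knots need not be fibered.

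To state the result, we use the JSJ decomposition of $E(J)$; see \cite{BudneyJSJ}. Each piece $X$ is obtained from a knot exterior $E(C)\subset E(J)$ by removing disjoint knot exteriors $E(C_1),\dots,E(C_m)$. The \emph{winding numbers} of $X$ are the classes of the meridians of the $C_i$ in $H_1(E(C))=\Z$. After an isotopy, a diffeomorphism $f$ of $E(J)$ permutes the pieces. If $X$ is hyperbolic, the first power of $f$ that preserves $X$ is isotopic on $X$ to an isometry. We call the order of this isometry the \emph{order of $f$ on $X$}.

\begin{definition}\label{def:exceptional}
We say $f$ is \emph{exceptional} if it has even order on some hyperbolic piece which has $m\geq1$ and all winding numbers zero.
\end{definition}

In \cite{Kim}, Kim reduced the Gluck twist of a satellite $2$-knot to those of its pattern and companion, and showed that every cable $2$-knot of even degree is unknotted by one projective plane. We carry out a reduction of this kind for the unknotting problem, following the companions of $J$. Let $Q=S^3/Q_8$ be the quaternion space.

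\begin{theorem}\label{main}
Let $K=K(J,f)$ be a deform-spun $2$-knot with $\pi_1(S^4-K)\cong\Z$. Then the following hold:
\begin{enumerate}
\item If $f$ is not exceptional, then $K$ is smoothly unknotted.
\item In every case, $K$ bounds a smoothly embedded, once punctured connected sum of copies of $\pm Q$ (possibly none).
\end{enumerate}
\end{theorem}

We have not been able to remove the hypothesis in (i). Remark \ref{rem:left} explains what is left. The hypothesis often holds automatically:

\begin{corollary}\label{cor:cases}
Suppose that $J$ is hyperbolic or fibered and $f$ is arbitrary, or that $J$ is arbitrary and $f$ is a product of Dehn twists along incompressible tori. Then $K(J,f)$ is smoothly unknotted if and only if its group is $\Z$. For any $J$, the same holds for all $f$ in a finite index subgroup of the group of deformations.
\end{corollary}

The result also passes to satellite $2$-knots in the sense of \cite{Kanenobu,Kim}.

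\begin{corollary}\label{cor:satellite}
Let $K$ be obtained by iterated satellite operations from fibered $2$-knots and deform-spun $2$-knots with non-exceptional deformations. If the group of $K$ is $\Z$, then $K$ is smoothly unknotted.
\end{corollary}

Miyazawa detected his projective plane with an invariant $|\deg|$ from real Seiberg--Witten theory, which equals $1$ on the unknot and $3$ on the roll spun knot above. It is natural to look for a topologically unknotted $2$-sphere with $|\deg|\neq1$ among the other deform-spun knots. There is none, even when $f$ is exceptional.

\begin{corollary}\label{cor:deg}
Every deform-spun $2$-knot with group $\Z$ has $|\deg|=1$.
\end{corollary}

For the proof, we surger $K$ and cut the resulting $4$-manifold into an outer block, which has a circle action, and blocks coming from the companions of $J$. The idea of using circle actions and fibrations on such blocks goes back to \cite{Zeeman,Litherland,Plotnick}. The new point is that the hypothesis on the group always allows us either to find the required $3$-manifold directly or to discard a block. One of the moves, Lemma \ref{disk}, extends Akbulut's observation \cite{Akbulut} that a knot surgery is trivial in the presence of a suitable $0$-framed disk. We prove it by moving circles and comparing their framings, as in the first proof in \cite{Kim}.

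\section{Proof of Main Theorem}

Manifolds are smooth and oriented, and hypersurfaces are closed, connected and orientable. We write $M^\circ$ for $M$ minus an open ball. If $\pi_1(M)=\Z$, then $\xi$ denotes a generator of $H^1(M;\Z)$. We often use that homotopic circles or graphs in a $4$-manifold are isotopic, and that deleting a circle does not change $\pi_1$.

Throughout, $\V$ is either $\{S^3\}$ or the collection of all connected sums of copies of $\pm Q$, including $S^3$. A closed $4$-manifold is \emph{$\V$-split} if it contains a nonseparating hypersurface belonging to $\V$. If $M_1$ is $\V$-split and $M$ contains $M_1^\circ$, then $M$ is $\V$-split.

\begin{definition}
A \emph{knot bundle} $N$ is the mapping torus of an orientation-preserving diffeomorphism of the exterior $E(C)$ of a nontrivial knot, acting on $H_1(\partial E(C))$ by $\pm1$. We write $\mu,\lambda$ for the meridian and longitude of $C$. Let $N^0$ be the solid torus bundle with the same boundary in which $\lambda$ bounds a meridian disk. If $N$ lies in a $4$-manifold, \emph{pinching} $N$ means replacing it by $N^0$.

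If the sign is $+1$, then $\partial N=T^3$. For a primitive $v\in H_1(\partial N)$, the \emph{filling} $N(v)$ is $N\cup(T^2\times D^2)$, where $v$ bounds the $D^2$ factor. We say $N$ has \emph{property $\V$} if every filling with fundamental group $\Z$ is $\V$-split. This is vacuous if the sign is $-1$.
\end{definition}

The map $\pi_1(\partial N)\to\pi_1(N)$ is injective. Killing the commutator subgroup of $\pi_1(E(C))$ gives an epimorphism $\pi_1(N)\to\pi_1(N^0)$, compatible with the boundary, which is an isomorphism on $H_1$. So pinching preserves $H_1$, and it takes a manifold with $\pi_1=\Z$ to a manifold with $\pi_1=\Z$. If the sign is $+1$, then $N^0=T^2\times D^2$ and $H_1(N)=H_1(\partial N)/\lambda\cong\Z^2$. A linear curve in $T^3$ has a translation invariant normal framing, which we call \emph{flat}.

For a $2$-knot $K$, let $M(K)$ be the result of surgery on $K$. Its fundamental group is the group of $K$.

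\begin{lemma}\label{surgery}
If $J$ is nontrivial, then $M(K(J,f))$ is a filling of the knot bundle $E(J)\times_fS^1$. If a $2$-knot $K$ has group $\Z$ and $M(K)$ contains a nonseparating hypersurface $V$, then $K$ bounds a copy of $V^\circ$.
\end{lemma}

\begin{proof}
The torus $\partial E(J)$ is the union of an annulus $A_1\subset\partial B^3$ and an annulus $A_2\subset\partial\nu(A)$. The exterior of $K(J,f)$ is $(E(J)\times_fS^1)\cup(A_1\times D^2)$. Surgery adds $A_2\times D^2\cong S^1\times B^3$. Together these two pieces form $\partial E(J)\times D^2$.

For the second claim, the exterior of $K$ is $M(K)-\nu(\gamma)$ for a circle $\gamma$ generating $\pi_1$. Some circle meets $V$ transversely once. It generates $\pi_1=\Z$, so we may isotope $\gamma$ to it. Then $V-\nu(\gamma)$ is bounded by a normal sphere of $\gamma$, which is a parallel copy of $K$.
\end{proof}

A \emph{circle sum} of $M_1$ and $M_2$ along circles $\gamma_i\subset M_i$ is a manifold
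$$\overline{M_1-\nu(\gamma_1)}\ \cup_{S^1\times S^2}\ \overline{M_2-\nu(\gamma_2)}.$$

\begin{lemma}\label{sum}
Let $M$ be such a circle sum, with $\pi_1(M)=\Z$ and with $H_1(M_2)=\Z$ generated by $\gamma_2$. Then $\pi_1(M_1)=\Z$, and the following hold:
\begin{enumerate}
\item If $\gamma_1$ is null-homologous, then $M$ contains $M_1^\circ$.
\item Otherwise $\pi_1(M_2)=\Z$, and $M$ is $\V$-split if both $M_1$ and $M_2$ are.
\end{enumerate}
\end{lemma}

\begin{proof}
Abelianizing $\pi_1(M_2)$ gives an epimorphism $\pi_1(M)\to\pi_1(M_1)$ which is an isomorphism on $H_1$. So $\pi_1(M_1)=\Z$. In case (i), $\gamma_1$ is null-homotopic and can be isotoped into a ball.

In case (ii), $\gamma_1$ is $w\neq0$ times a generator. Then $\pi_1(M)$ is an amalgamated product over a subgroup $\Z$ which injects in both factors. Hence $\pi_1(M_2)$ injects in $\pi_1(M)$, and it is $\Z$. Let $V_i\subset M_i$ be nonseparating hypersurfaces. Isotope $\gamma_2$ to meet $V_2$ once, and $\gamma_1$ to meet $V_1$ in $|w|$ points. The gluing map is isotopic to one preserving the family of spheres $\{\theta\}\times S^2$ \cite{Gluck}. So we can cap off $V_1-\nu(\gamma_1)$ with $|w|$ parallel copies of $V_2^\circ$. The result is a connected sum of $V_1$ and copies of $\pm V_2$. A circle in $M_1-\nu(\gamma_1)$ meeting $V_1$ once shows that it is nonseparating.
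\end{proof}

The next lemma turns a splitting along a $3$-torus into a circle sum.

\begin{lemma}\label{disk}
Let $M=N\cup R$, where $N$ is a knot bundle with $\partial N=T^3$, and let $M'=N^0\cup R$. Suppose that a linear curve $v\subset\partial N$ satisfies the following:
\begin{enumerate}
\item $v$ bounds a properly embedded disk $D\subset R$ whose normal framing induces the flat framing of $v$;
\item $H_1(N(v))=\Z$, and $\lambda$ is null-homotopic in $N(v)$.
\end{enumerate}
Then $M$ is a circle sum of $M'$ and $N(v)$, along a circle generating $H_1(N(v))$. Consequently, if $\pi_1(M)=\Z$, $M'$ is $\V$-split and $N$ has property $\V$, then $M$ is $\V$-split.
\end{lemma}

\begin{proof}
By (ii), $v$ is primitive in $H_1(\partial N)/\lambda$, so there is a basis $\gamma,\lambda,v$ of $H_1(\partial N)$. In these coordinates,
$$N^0=S^1_\gamma\times D^2_\lambda\times S^1_v,\qquad N^0(v)=S^1_\gamma\times S^3.$$
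In the filling piece $T^2\times D^2$, let $H=(T^2-\text{open disk})\times D^2$. This is a $1$-handlebody with spine $\gamma\vee\lambda$. The rest of $T^2\times D^2$ is a $2$-handle attached along $v$ with the flat framing. So (i) gives
$$N\cup\nu(D)=\overline{N(v)-H},\qquad N^0\cup\nu(D)=\overline{N^0(v)-H}.$$

We compare two embeddings of $H$ in $N(v)$. The first, $e_1$, is the inclusion. For the second, let $\gamma_1=S^1_\gamma\times\{pt\}$ lie in the interior of $N^0$. Then $Z=\overline{N^0(v)-\nu(\gamma_1)}$ is a copy of $S^1\times B^3$ containing $H$. Choose an orientation-preserving diffeomorphism $\varphi$ from $Z$ to a tubular neighborhood of a circle $\gamma_2\subset N(v)$ homotopic to $e_1(\gamma)$. Let $e_2=\varphi|_H$. Both embeddings send $\lambda$ to a null-homotopic loop, by (ii). Hence they are homotopic.

Since $H_1(N(v))=\Z$ and $\chi(N(v))=0$, we have $H^2(N(v);\Z/2)=0$. Fix a spin structure on $N(v)$. After composing $\varphi$ with the Gluck twist of $S^1\times B^3$ if necessary, its pullbacks by $e_1$ and $e_2$ agree on $\gamma$. They also agree on $\lambda$. Indeed, $\lambda$ bounds a Seifert surface in a fiber of $N$ and a meridian disk in a fiber of $N^0$ missing $\gamma_1$. The flat framing extends over the normal bundles of both surfaces, so both pullbacks give the bounding spin structure on $\lambda$.

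Thus $e_1$ and $e_2$ are isotopic on the spine, and their framings agree in $\pi_1(SO(3))$ on both $1$-handles. Therefore they are ambient isotopic. We get a diffeomorphism, equal to the identity on $\partial H$,
$$N\cup\nu(D)\ \cong\ \overline{N(v)-e_2(H)}\ =\ \overline{(N^0\cup\nu(D))-\nu(\gamma_1)}\ \cup\ \overline{N(v)-\nu(\gamma_2)}.$$
Gluing back $\overline{R-\nu(D)}$ proves the first claim. The second follows from Lemma \ref{sum}.
\end{proof}

In the next three lemmas, we consider a closed $4$-manifold
\begin{equation}\label{eq:M}
M=W\cup N_1\cup\dots\cup N_k,\qquad \pi_1(M)=\Z,
\end{equation}
where $W$ is connected, the $N_i$ are disjoint knot bundles, and $\partial W=\bigsqcup\partial N_i$. If $k\geq1$, then
\begin{equation}\label{eq:noninj}
\pi_1(\partial N_i)\to\pi_1(W)\ \text{ is not injective for some } i.
\end{equation}
Otherwise $\pi_1(M)$ would be a graph of groups with injective edge maps, and would contain $\Z^3$.

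\begin{lemma}\label{fibered}
Suppose that $\xi|_W$ is represented by a fibration $W\to S^1$, and that each $N_i$ has property $\V$. Then $M$ is $\V$-split.
\end{lemma}

\begin{proof}
Two fibrations of a closed $3$-manifold over $S^1$ in the same cohomology class are isotopic \cite{LB}. So fibrations representing $\xi$ on two adjacent pieces can be glued. In particular, a fibration extends over an attached $T^2\times D^2$ whenever $\xi$ vanishes on the boundary of the $D^2$ factor.

We use induction on $k$. If $k=0$, then $M$ fibers with simply connected fiber, which is $S^3$ by the Poincar\'e conjecture.

Let $k\geq1$. Since $\partial N_i$ fibers, $\xi$ is nonzero on it. If $\xi(\mu_i)=0$ for some $i$, then $\xi|_{N_i}$ is a nonzero multiple of the class of the bundle projection of $N_i$. In that case we absorb $N_i$ into $W$ and apply induction. So assume $\xi(\mu_i)\neq0$ for all $i$. Then all the signs are $+1$. We may take the fibration to be linear on each $\partial N_i=T^3$.

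Let $N=N_i$ be as in \eqref{eq:noninj}. The kernel lies in $\ker\xi$, so it lies in $\pi_1(T)$, where $T\subset\partial N$ is a boundary torus of a fiber $Y$ of $W$. Since $\pi_1(Y)$ injects in $\pi_1(W)$, the loop theorem gives a compressing disk $D\subset Y$ for $T$. Its boundary $v$ is primitive in $H_1(\partial N)$. The normal direction of $D$ in $Y$ and the normal direction of $Y$ in $W$ induce the flat framing of $v$. This is condition (i) of Lemma \ref{disk}.

We check condition (ii). Let $R=\overline{M-N}$. Since $\chi(M)=0$, we have $b_2(M)=0$, and the Mayer--Vietoris sequence gives $b_1(R)=2$. Moreover,
$$H_1(R)/\operatorname{im}H_1(\partial N)\cong H_1(M)/\operatorname{im}H_1(N)$$
is finite, since $\xi|_N\neq0$. Hence $G=H_1(\partial N)/v\cong\Z^2$ injects in $G'=H_1(R)/\text{torsion}$. Let $G_0$ be the kernel of $G\to\pi_1(N(v))$. As $v$ is trivial in $\pi_1(R)$, van Kampen's theorem gives an epimorphism
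$$\pi_1(M)\to (G'/G_0)*_{G/G_0}\pi_1(N(v)).$$
Both edge maps on the right are injective. So $\pi_1(N(v))$ embeds in a cyclic group. Its abelianization $\Z^2/v$ is infinite, so $\pi_1(N(v))=\Z$. Then the null-homologous curve $\lambda$ is null-homotopic, as required.

Finally, the fibration of $W$ extends over $N^0$, because $\xi(\lambda)=0$. By induction, the manifold obtained by pinching $N$ is $\V$-split. Lemma \ref{disk} completes the proof.
\end{proof}

The other two lemmas use the following facts about a compact orientable $3$-orbifold $O$ with no bad $2$-suborbifold. The first is \cite[Corollary 1.3]{BLP}. The others are the equivariant sphere and loop theorems \cite{MYsphere,MYloop}; see also \cite[Chapter 3]{BMP}.
\begin{enumerate}[label=(O\arabic*)]
\item $O$ has a finite regular cover $\widehat O$ which is a manifold. In particular, the local groups inject in the orbifold group $\pi_1(O)$.
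\item As a $\pi_1(\widehat O)$-module, $\pi_2(\widehat O)$ is generated by embedded spheres covering orientable spherical $2$-suborbifolds of $O$. If $O$ is irreducible, then $\pi_2(\widehat O)=0$.
\item If a component of $\partial O$ is not $\pi_1$-injective, then an essential curve on it bounds a disk in $O$ with at most one cone point.
\end{enumerate}

\begin{lemma}\label{seifert}
Suppose that $W$ in \eqref{eq:M} has an effective circle action without fixed points, which restricts on each $\partial N_i$ to the suspension flow of a periodic map of the fiber. Suppose that $\xi(h)=0$, where $h$ is a principal orbit. Let $M'$ be obtained by pinching every $N_i$. The action extends to $M'$; let $O=W/S^1$ and $O'=M'/S^1$. Then one of the following holds:
\begin{enumerate}
\item $M$ contains a nonseparating $S^3$.
\item $M$ contains $N_i(v)^\circ$, for some $i$ and some filling with $\pi_1(N_i(v))=\Z$.
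\item We have $k\geq1$, and $W$ contains a copy of $Q$ which is nonseparating in $M$. Moreover, the singular locus of $O'$ is one circle of order $2$, which meets some sphere $S_0\subset O'$ once and some sphere $S\subset O$ three times.
\end{enumerate}
\end{lemma}

\begin{proof}
A periodic map of $T^2$ acting by $\pm1$ on homology is conjugate to $x\mapsto\pm x+c$, so it extends to a periodic map of the solid torus. This extends the action to $M'$. The isotropy groups are cyclic, so $O'$ is a closed orientable orbifold whose singular locus is a link.

\emph{Step 1: the orbifold $O'$.} Since $\pi_1(M')=\Z$ and $h$ is null-homologous, $\pi_1(O')=\Z$. The meridians of the singular locus have finite order, so they are trivial. Thus the underlying $3$-manifold $|O'|$ also has $\pi_1=\Z$. The Gysin sequence shows that the rational Euler class $e$ is nonzero on $H_2(|O'|)=\Z$. So a closed connected orientable surface $S$ has $e(S)\neq0$ if and only if it is nonseparating. A surface in $O$ separates $O$ if and only if it separates $O'$.

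Both $M$ and $M'$ have $\pi_1=\Z$ and $\chi=0$, so they are homeomorphic to $S^1\times S^3$ \cite[Theorem 10.7A]{FQ}. A lens space in either of them therefore lifts to a locally flat submanifold of $\mathbb{R}\times S^3\subset S^4$. By Hantzsche \cite{Hantzsche}, its first homology has the form $G\oplus G$, so it is $S^3$. It follows that
\begin{equation}\label{eq:lens}
\text{a nonseparating sphere with at most two cone points has preimage } S^3.
\end{equation}

If the singular locus is empty, then $O'$ is a manifold with $\pi_1=\Z$, and it contains a nonseparating sphere. Suppose that the singular locus is not empty. By (O1), $O'$ contains a bad sphere $S_0$, with one cone point or with two of different orders. Any bad sphere meets some singular circle exactly once, and so it is nonseparating. Hence $S_0$ generates $H_2(|O'|)$.

Every singular circle $c$ meets $S_0$. Otherwise $c$ would bound a surface in $|O'|$. Intersection with that surface, modulo the order of $c$, would be a homomorphism on $\pi_1(O')$ which is nontrivial on the meridian of $c$. So there are at most two singular circles. Each meets $S_0$ once, and hence meets every nonseparating surface an odd number of times.

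In particular, if $k=0$, then (i) holds by \eqref{eq:lens}. From now on let $k\geq1$.

\emph{Step 2: $O$ contains a nonseparating spherical or bad $2$-suborbifold $S$.} If $S$ has at most two cone points, then (i) holds by \eqref{eq:lens}. Otherwise it has three. By the parity statement in Step 1, there is only one singular circle. So the three orders are equal, and they are $2$ because $S$ is spherical. By \eqref{eq:lens}, $e(S_0)=\pm\frac12$, and hence $e(S)=\pm\frac12$. The Seifert manifold over $S^2(2,2,2)$ with this Euler number is $\pm Q$. So (iii) holds.

\emph{Step 3: $O$ contains no such suborbifold.} We prove (ii) by induction on $k$. Step 1 shows that the present hypothesis cannot hold when $k=0$.

We first describe a way to simplify $M$. Let $S\subset O$ be a separating sphere with at most three cone points. It meets every singular circle of $O'$ an even number of times. So it has no cone points, or two of the same order $n$; in the first case put $n=1$. Since $e(S)=0$, its preimage is equivariantly the boundary of
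$$S^1\times_{\Z/n}B^3\cong S^1\times B^3,$$
a tubular neighborhood of an orbit $\gamma$. Note that $\xi(\gamma)=0$. The restriction of $\xi$ to either side therefore extends by zero over the other side. As $b_1(M)=1$, the class $\xi$ vanishes on one side. Call that side $B$, and the other side $B^*$.

We claim that $H_1(B)=\Z$, generated by $\gamma$. Since $\xi|_B=0$, the map $H_1(B^*)\to H_1(M)$ is onto, and so $H_1(B)/\gamma=0$. After pinching the knot bundles in $B$, its orbit space is a rational homology ball in $|O'|$. The Gysin sequence then shows that $\gamma$ has infinite order in $H_1(B)$. This proves the claim.

Let $M_1$ be obtained from $M$ by replacing $B$ with $S^1\times_{\Z/n}B^3$. By the claim and Lemma \ref{sum}(i), $\pi_1(M_1)=\Z$ and $M$ contains $M_1^\circ$. The manifold $M_1$ satisfies the hypotheses of the lemma. It also satisfies the hypothesis of this step, since any surface in its orbit space can be pushed off the new ball. We say that $M_1$ is obtained by \emph{capping along $S$}.

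Next we find a suitable $S$. The orbifold $O$ has no bad suborbifold, so (O1)--(O3) apply. Pulling back $W\to O$ to $\widehat O$ gives a principal circle bundle which covers $W$. Its Euler class vanishes on $\pi_2(\widehat O)$ by (O2), because every spherical suborbifold of $O$ separates. By the homotopy sequence of this bundle, $h$ has infinite order in $\pi_1(W)$. So \eqref{eq:noninj} implies that some $T=\partial N_i/S^1$ is not $\pi_1$-injective in $O$. Let $D$ be a compressing disk given by (O3), and let $U$ be a regular neighborhood of $T\cup D$. The components of $\partial U-T$ are spherical, so they separate. Let $U^*\subset M$ be the union of $N_i$ and the preimage of $U$.

Suppose that the sign of $N_i$ is $+1$. Then $T$ is a torus and $\partial U-T$ is one sphere $S$. If $B=U^*$, then capping along $S$ lowers $k$, and we apply induction. Otherwise, capping along $S$ replaces everything outside $N_i$ with the preimage of a solid torus whose core may be singular. This preimage is $T^2\times D^2$. So $M_1$ is a filling of $N_i$, and (ii) holds.

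Suppose that the sign is $-1$. Then $T=S^2(2,2,2,2)$ and $\partial U-T$ consists of two spheres. Here $\xi(\mu_i)=0$, and $\xi(h)=0$ with $h$ transverse to the fibers of $N_i$. So $\xi$ vanishes on $N_i$, and hence on $U^*$. It is therefore nonzero on one of the two components of $M-U^*$. For the sphere bounding that component, the side $B$ contains $N_i$. Capping along this sphere lowers $k$, and we apply induction.
\end{proof}

\begin{lemma}\label{fixed}
Let $X$ be the exterior of a link $P\cup L\subset S^3$, where $P$ is a knot and $L$ is an unlink. Let $g$ be an orientation-preserving periodic map of the exterior $E(P)$ which preserves $L$ and $X$, and acts on $\partial E(P)$ by a translation. Let $h$ be a principal orbit of the suspension action on $X\times_gS^1$. Suppose that in \eqref{eq:M},
$$W=(X\times_gS^1)\cup(T^2\times D^2),$$
where $T^2\times D^2$ fills the boundary component coming from $P$, and $h$ bounds the $D^2$ factor. Suppose that the $N_i$ are attached by fiber-preserving maps taking $\lambda_i$ to a meridian of $L$. If each $N_i$ has property $\V$, then $M$ is $\V$-split.
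\end{lemma}

\begin{proof}
Pinching some of the $N_i$ gives a manifold of the same form, with $L$ replaced by a sublink. We use induction on $k$.

Let $M'$ be obtained by pinching all the $N_i$. Its fundamental group $\Z$ is the orbifold group of $\bar E=E(P)/\langle g\rangle$. Since $\Z$ is torsion free, the action is free. Then $E(P)$ and $\bar E$ are solid tori, and
$$M'=(\bar E\times S^1)\cup(T^2\times D^2)\cong S^1\times S^3.$$
This settles the case $k=0$.

Let $k\geq1$. Let $\bar L=\bar L_1\cup\dots\cup\bar L_k$ be the image of $L$ in $\bar E$, and let $\bar X$ be its exterior. Then $\pi_1(W)=\pi_1(\bar X)$ and $N_i^0=\nu(\bar L_i)\times S^1$. So $\partial N_i=T^3$, and $H_1(\partial N_i)/h$ has a basis $\lambda_i,\gamma_i$ given by a meridian and a longitude of $\bar L_i$. In particular, $H_1(N_i(h))=\Z$ is generated by $\gamma_i$. Let $q_i\leq\infty$ be the order of $\lambda_i$ in $\pi_1(N_i(h))$. There are three cases.

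\emph{Case 1: $q_i=1$ for some $i$.} Take an arc in $\bar X$ from $\partial\bar E$ to $\partial\nu(\bar L_i)$. Its product with $S^1$, capped by a disk $\{pt\}\times D^2$, is a disk bounded by $h\subset\partial N_i$. It has an $S^1$-invariant normal framing, which is flat on the boundary. We conclude by Lemma \ref{disk} and induction.

\emph{Case 2: $\bar X$ is reducible.} Then some ball in $\bar E$ has boundary disjoint from $\bar L$ and contains a component of $\bar L$. Let $M_1$ be obtained by pinching the knot bundles lying over this ball. Then $M$ differs from $M_1$ only in a tubular neighborhood of an orbit. The orbit is null-homotopic, so $M$ contains $M_1^\circ$. We conclude by induction.

\emph{Case 3: $\bar X$ is irreducible and every $q_i\geq2$.} We show that this is impossible. We use the convention $\lambda_i^\infty=1$, and put
$$\Pi=\pi_1(\bar X)/\langle\!\langle\lambda_1^{q_1},\dots,\lambda_k^{q_k}\rangle\!\rangle,\qquad G_i=\langle\gamma_i,\lambda_i\rangle/\langle\lambda_i^{q_i}\rangle.$$
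By van Kampen's theorem, $\pi_1(M)$ is obtained by amalgamating $\Pi$ with the groups $\pi_1(N_i(h))$ along the $G_i$. The group $G_i$ is not cyclic, and it injects in $\pi_1(N_i(h))$. So it suffices to show that each $G_i$ injects in $\Pi$. For this we may assume that all $q_i$ are finite, since the general case follows on replacing $\infty$ with arbitrarily large integers.

Then $\Pi$ is the group of the orbifold $O$ with underlying space $\bar E$ and cone order $q_i$ along $\bar L_i$. Any sphere in $\bar E$ bounds a ball, so it meets each $\bar L_i$ an even number of times. Hence $O$ has no bad suborbifold, and a spherical suborbifold has zero or two cone points.

In the first case, the ball misses $\bar L$, since $\bar X$ is irreducible. In the second case, the ball lifts to a ball in $S^3$ which cuts off a connected summand of $L$. The group of this summand is a subgroup of a free group, so the summand is an unlink. The ball thus contains an unknotted arc and some split circles. There are no such circles, since $\bar X$ is irreducible. This shows that $O$ is irreducible.

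Since $\Pi$ is infinite, (O1) and (O2) show that the universal cover of $O$ is a contractible manifold. By Smith theory, the fixed set of a deck transformation of prime order $\ell$ is $\Z/\ell$-acyclic, so it has no circle component. Therefore $\bar L_i$ lifts to lines, and $\nu(\bar L_i)$ lifts to simply connected copies of $D^2\times\mathbb{R}$. This means that its orbifold group $G_i$ injects in $\Pi$.
\end{proof}

Theorem \ref{main} will follow from the next statement. We need it for all fillings, because the fillings that arise in the induction need not come from deform-spun knots.

\begin{theorem}\label{fillings}
Let $N=E(C)\times_fS^1$ be a knot bundle. Let $\V=\{S^3\}$ if $f$ is not exceptional, and let $\V$ be the collection of connected sums of copies of $\pm Q$ otherwise. Then $N$ has property $\V$.
\end{theorem}

\begin{proof}
We use induction on the number of JSJ pieces of $E(C)$. Let $M=N(v)$ be a filling with $\pi_1(M)=\Z$. If $\xi(\mu)=0$, then $\xi|_N$ is a nonzero multiple of the class of the bundle projection. So $M$ fibers, and Lemma \ref{fibered} applies with $k=0$. Assume from now on that $\xi(\mu)\neq0$.

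Let $X$ be the piece containing $\partial E(C)$, and isotope $f$ to preserve it. We recall the structure of $X$ from \cite{BudneyJSJ}. Replace each component of $\overline{E(C)-X}$, which is a nontrivial knot exterior, with a solid torus whose meridian is the longitude of that knot. The result is the exterior of a knot $P\subset S^3$, and the cores of the solid tori form an unlink $L$. Moreover, $X$ is hyperbolic, a torus knot exterior, a cable space or a composing space.

Each $f$-orbit of components of $\overline{E(C)-X}$ gives a knot bundle $N_i$. Its sign is well defined because $f$ extends over $S^3$. We obtain a decomposition \eqref{eq:M} with
$$W=(X\times_fS^1)\cup(T^2\times D^2).$$
The monodromy of $N_i$ can be exceptional only if $f$ is. By induction, each $N_i$ has property $\V$.

We put a circle action on $X\times_fS^1$, with principal orbit $h$, using \cite{Waldhausen}. If $X$ is Seifert fibered, then $f|_X$ is isotopic to a map commuting with the circle action of $X$, and this action passes to the mapping torus. Here $h=\mu$ or $h=a\mu+\lambda$ with $a\neq0$, so $\xi(h)\neq0$. If $X$ is hyperbolic, then $f|_X$ is isotopic to an isometry $g$ of finite order $p$, and we take the suspension action. Here $g$ is a translation on $\partial E(C)$, and it extends to a periodic map of $E(P)$ preserving $L$.

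\emph{Case 1: $\xi(h)\neq0$.} Averaging gives an invariant closed $1$-form representing $\xi$ on $X\times_fS^1$. It is nonzero on the orbits, so it defines a fibration over $S^1$. This extends over $W$ because $\xi(v)=0$. We conclude by Lemma \ref{fibered}.

\emph{Case 2: $h=\pm v$.} Then $X$ is hyperbolic, and we conclude by Lemma \ref{fixed}.

\emph{Case 3: $\xi(h)=0$ and $h\neq\pm v$.} Again $X$ is hyperbolic. The action extends linearly over $T^2\times D^2$ without fixed points, so Lemma \ref{seifert} applies. In its cases (i) and (ii), $M$ is $\V$-split. In its case (iii), $M$ contains a nonseparating $Q$, and it remains to show that $f$ is exceptional.

In case (iii) we have $k\geq1$. The class $\xi$ is dual to a hypersurface disjoint from all the $N_i$, so $\xi(\mu_i)=0$ for all $i$. Since $\xi(\mu)\neq0$, all winding numbers of $X$ are zero.

Suppose that $p$ is odd. Then the singular circle of $O'$, which has order $2$, must be the core of the solid torus $(T^2\times D^2)/S^1$. In particular, $\langle g\rangle$ acts freely on $E(P)$. Remove this core from the spheres $S_0$ and $S$. We get a disk in $E(P)/\langle g\rangle$ and a pair of pants in $X/\langle g\rangle$, and all their boundary curves have the same slope. The disk shows that this slope is null-homotopic in $E(P)/\langle g\rangle$. So the pair of pants lifts to $X\subset E(C)$.

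The three boundary curves of the lift are parallel essential curves on $\partial E(C)$, and their algebraic sum is nonzero. Hence they are longitudes. Capping them off gives a sphere in the $0$-surgery on $C$ which meets the dual knot three times, and so is nonseparating. Since $C$ is nontrivial, this contradicts Gabai's theorem that the $0$-surgery is irreducible \cite{Gabai}. Thus $p$ is even, and $f$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $J$ is trivial, then every deformation of $J$ is isotopic to the identity through diffeomorphisms of $(B^3,A)$ fixing $\partial B^3$, so $K$ is unknotted. Otherwise, Lemma \ref{surgery} and Theorem \ref{fillings} show that $K$ bounds $V^\circ$ for some $V\in\V$. If $f$ is not exceptional, then $V=S^3$, and $V^\circ$ is a smooth $3$-ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
We check that $f$ is not exceptional. If $J$ is hyperbolic, then its only piece has $m=0$. If $J$ is fibered, then the commutator subgroup of its group is free and contains no $\Z^2$, so all winding numbers are nonzero.

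An incompressible torus can be isotoped off the interiors of the hyperbolic pieces. So a product of twists along such tori has order $1$ on each hyperbolic piece. Finally, there are finitely many hyperbolic pieces, and each has a finite isometry group. Hence the deformations that preserve each of them and have order $1$ on it form a subgroup of finite index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:satellite}]
Consider the $2$-knots $K$ such that either the group of $K$ is not $\Z$, or $M(K)$ contains a nonseparating $S^3$. This class contains the fibered $2$-knots, and by Theorem \ref{main} it contains the deform-spun knots with non-exceptional deformations. If $K$ is a satellite with pattern $K_1$ and companion $K_2$, then $M(K)$ is a circle sum of $M(K_1)$ and $M(K_2)$, along a meridian of $K_2$. By Lemma \ref{sum}, the class is closed under satellites. Now apply Lemma \ref{surgery}.
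\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
Kuhrman \cite{Kuhrman} showed that a $2$-knot bounding a punctured $L$-space in $S^4$ has $|\deg|=1$. A connected sum of copies of $\pm Q$ is an $L$-space, so the claim follows from Theorem \ref{main}(ii).
\end{proof}

\begin{remark}
The group can be $\Z$ even though $J$ is not twisted at all and its companion spins to a nontrivial $2$-knot. Let $J$ be the Whitehead double of a nontrivial $2$-bridge knot $C$, and let $f$ be two meridional twists along the companion torus. Then Lemma \ref{fixed} applies with $g$ the identity, and $N_1(h)$ is surgery on the $2$-twist spin of $C$.

The commutator subgroup of $\pi_1(N_1(h))$ is cyclic of odd order, and $\mu_1$ acts on it by $-1$. As $\lambda_1$ commutes with $\mu_1$, it is trivial. Killing $\lambda_1$ turns $\pi_1(X)$ into the group of the unknot, in which $\mu_1$ is trivial. This in turn kills $\pi_1(N_1(h))$. So $K(J,f)$ has group $\Z$, and it is smoothly unknotted by Theorem \ref{main}.
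\end{remark}

\begin{remark}\label{rem:left}
Copies of $Q$ enter the proof only through case (iii) of Lemma \ref{seifert}. There the orbit $h$ is the central element of $\pi_1(Q)=Q_8$, so $h^2=1$ in $\pi_1(W)$. This torsion can make the $\partial N_i$ fail to be $\pi_1$-injective without providing a disk to which Lemma \ref{disk} applies. We do not know whether the $2$-knots arising in this case are smoothly unknotted. Any deform-spun counterexample to the smooth unknotting conjecture must involve it.
\end{remark}

\end{document}
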